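\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Elementary estimates for moments of measures on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_p^n$, $p\ge1$, consist of the unit balls of $n$-dimensional subspaces
of $L_p$, and let $d_{\rm ovr}(K,L_p^n)$ be the outer volume ratio distance
from a symmetric convex body $K\subseteq\R^n$ to this class. We give a short
proof of the bounds
$$
\frac{\sqrt n}{800\sqrt p}\le \sup_K d_{\rm ovr}(K,L_p^n)\le\sqrt n,
$$
and of the moment and slicing inequalities of Bobkov, Klartag and Koldobsky.
The optimal constant in their moment problem is shown to lie between
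$\sqrt n/400$ and $\sqrt n/2$ for every $p\ge1$. The lower bounds do not use
counterexamples to the slicing inequality for measures. They come from $2n-1$
Gaussian vectors and a count of their subsets.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\ge0$ be an even continuous function on an origin-symmetric convex body
$K\subseteq\R^n$, and let $p\ge1$. How large can the moments
$$
M_{K,f,p}(\xi)=\int_K|(x,\xi)|^p f(x)\,dx
$$
be in all directions $\xi$ at once? Following Bobkov, Klartag and Koldobsky
\cite{BKK}, write $\gamma(p,n)$ for the best constant $\gamma$, independent
of $K$ and $f$, in the inequality
$$
\min_{\xi\in S^{n-1}}M_{K,f,p}(\xi)\le\gamma^p\,|K|^{p/n}\int_K f(x)\,dx .
$$
Theorem 1.1 of \cite{BKK} states that
$c\sqrt{n/\log\log n}\le\gamma(p,n)\le C\sqrt{pn}$. We prove it in the
following sharp form, with an elementary argument.

\begin{theorem}\label{gamma}
For all $n\ge1$ and $p\ge1$,
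$$
\frac{\sqrt n}{400}\le\gamma(p,n)\le\frac{\sqrt n}{2}.
$$
\end{theorem}

For an individual body the upper bound can be much better. An
origin-symmetric convex body $D$ belongs to the class $L_p^n$ of unit balls of
$n$-dimensional subspaces of $L_p$ exactly when its norm has the form
\begin{equation}\label{Lp}
\|x\|_D^p=\int_{S^{n-1}}|(x,\theta)|^p\,d\nu_D(\theta)
\end{equation}
with a finite Borel measure $\nu_D$; see \cite[p.~117]{Kbook}. For a compact
set $K$ put
$$
V(K,L_p^n)=\inf\big\{|D|^{1/n}:\ K\subseteq D\in L_p^n\big\},
\qquad
d_{\rm ovr}(K,L_p^n)=\frac{V(K,L_p^n)}{|K|^{1/n}},
$$
the second quantity being defined when $|K|>0$. The next statement is
\cite[Theorem 1.2]{BKK} with an explicit constant.

\begin{theorem}\label{moments}
If $\mu$ is a Borel probability measure on a compact set $K\subseteq\R^n$ and
$p\ge1$, then
$$
\min_{\xi\in S^{n-1}}\Big(\int|(x,\xi)|^p\,d\mu(x)\Big)^{1/p}
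\le2\sqrt p\ V(K,L_p^n).
$$
In particular, if $|K|>0$ and $f\ge0$ is integrable on $K$, then
$$
\min_{\xi\in S^{n-1}}M_{K,f,p}(\xi)\le
(4p)^{p/2}\,d_{\rm ovr}^p(K,L_p^n)\,|K|^{p/n}\int_Kf(x)\,dx.
$$
\end{theorem}

The difficult part of \cite{BKK} is the lower bound for $\gamma(p,n)$. It is
deduced there from an example of Klartag and Koldobsky \cite{KK}: a
probability density on a body of volume one whose integral over every
hyperplane is at most $C\sqrt{(\log\log n)/n}$. Klartag and Livshyts \cite{KL}
removed the double logarithm, and their result already implies
$\gamma(p,n)\ge c\sqrt n$. These examples convolve random measures living on
several scales. Their analysis needs nets, concentration inequalities and
Gluskin-type volume estimates. A one-scale version, presented recently by
Koldobsky and Zvavitch \cite{KZ}, loses a factor $\sqrt{\log n}$.

None of this is needed for moments. A measure can have a large first moment in
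every direction even though some hyperplanes carry about half of its mass, so
a measure with few atoms will do.

\begin{theorem}\label{example}
For every $n\ge1$ there are vectors $x_1,\dots,x_{2n-1}$ spanning $\R^n$ such
that the polytope $T=\conv\{\pm x_i\}$ and the uniform probability measure
$\mu$ on the points $\pm x_i$ satisfy
$$
\int|(x,\xi)|\,d\mu(x)\ge\frac{\sqrt n}{396}\,|T|^{1/n},
\qquad\forall\,\xi\in S^{n-1}.
$$
\end{theorem}

The idea of the proof is that the left-hand side is smallest in a direction
orthogonal to $n-1$ of the vectors. This leaves fewer than $4^n$ directions to
test, and each of them is independent of the remaining $n$ vectors.

As in \cite{BKK}, Theorem \ref{moments} yields a slicing inequality.

\begin{theorem}\label{slicing}
For every $p\ge1$, every compact $K\subseteq\R^n$ with $|K|>0$, and every Borel
function $f\ge0$ on $K$,
$$
\int_Kf(x)\,dx\le8\sqrt p\ d_{\rm ovr}(K,L_p^n)\,|K|^{1/n}
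\sup_H\int_{K\cap H}f(x)\,dx,
$$
where $H$ ranges over the affine hyperplanes of $\R^n$.
\end{theorem}

The distance estimate of \cite{BKK}, in the improved form of \cite{KL}, now
follows directly from Theorems \ref{moments} and \ref{example}, without
passing through sections.

\begin{corollary}\label{distance}
For every $p\ge1$, the polytope $T$ of Theorem \ref{example} satisfies
$$
\frac{\sqrt n}{800\sqrt p}\le d_{\rm ovr}(T,L_p^n)\le
\sup_Kd_{\rm ovr}(K,L_p^n)\le\sqrt n,
$$
the supremum being over origin-symmetric convex bodies in $\R^n$.
\end{corollary}

Koldobsky, Paouris and Zvavitch \cite{KPZ} improved the last bound to
$C\sqrt{(n+p)/p}$. They also gave another proof of the moment inequality,
based on a lemma of Milman and Pajor.

The closest precedent for Theorem \ref{example} is due to Ball
\cite[Theorem 5]{Ball-shadows}, who constructed a body with large projections
from $2n$ unit vectors satisfying $\sum_i|(x_i,\xi)|\ge c\sqrt n\,|\xi|$. He
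also proved the dual form of the case $p=1$ of Corollary \ref{distance}, for
zonoids inside a body; see \cite{Ball-GL} and the closing remark of
\cite{KPZ}. Our choice of vectors is essentially his. The construction in
\cite{Ball-shadows} quotes the theorem on Euclidean subspaces of $\ell_1^{2n}$
\cite{FLM,Kashin} and Vaaler's theorem on sections of the cube. Here the
corresponding estimates are proved from scratch. Covering a random polytope by
cross-polytopes is a standard device in the theory begun by Gluskin
\cite{Gluskin}. Lemma \ref{vertex} below is familiar from linear programming,
and we claim no priority for using it in place of a net. Integration against
$\nu_D$, which starts the proof of Theorem \ref{moments}, is taken from
\cite{BKK}. We do not reprove the hyperplane examples of \cite{KK,KL}, nor the
separate Busemann--Petty type comparison in \cite{BKK}.

We write $(x,y)$ for the scalar product, $|x|$ for the Euclidean norm,
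$S^{n-1}$ for the unit sphere, and $|A|$ for the volume of a set $A$. The
letters $c,C$ denote positive absolute constants.

\section{Proofs}

Let $G$ be a standard Gaussian vector in $\R^n$. Its density is at most
$(2\pi)^{-n/2}$, so for every Borel set $A$,
\begin{equation}\label{small}
\P(G\in A)\le(2\pi)^{-n/2}\,|A|.
\end{equation}
This inequality gives both Theorem \ref{moments} and the main step of Theorem
\ref{example}. We also recall that a standard normal variable $g$ satisfies
$(\E|g|^p)^{1/p}\le\sqrt p$ for $p\ge1$. Indeed, for $k=\lceil p/2\rceil\le p$
we have $\E g^{2k}=1\cdot3\cdots(2k-1)\le k^k$ by the arithmetic-geometric mean
inequality, and H\"older's inequality applies.

\medbreak
\noindent{\bf Proof of Theorem \ref{moments}.}
Call the minimum $m$ and assume $m>0$. Let $K\subseteq D\in L_p^n$. By
(\ref{Lp}) and Fubini's theorem,
$$
m^p\,\nu_D(S^{n-1})\le\int\|x\|_D^p\,d\mu(x)\le1,
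\qquad\text{so}\qquad
\E\|G\|_D^p=\nu_D(S^{n-1})\,\E|g|^p\le\Big(\frac{\sqrt p}{m}\Big)^p.
$$
Markov's inequality and (\ref{small}) give
$$
\frac12\le\P\Big(G\in\frac{2\sqrt p}{m}\,D\Big)
\le(2\pi)^{-n/2}\Big(\frac{2\sqrt p}{m}\Big)^n|D|.
$$
Since $2^{1/n}\le\sqrt{2\pi}$, we get $m\le2\sqrt p\,|D|^{1/n}$. Take the
infimum over $D$. The second assertion is the case of a measure $\mu$
proportional to $f(x)\,dx$.
\qed

\medbreak
For Theorem \ref{example} we need one geometric observation.

\begin{lemma}\label{vertex}
Let $x_1,\dots,x_N$ span $\R^n$, and put $F(\xi)=\sum_{i=1}^N|(x_i,\xi)|$. Any
minimizer of $F$ on $S^{n-1}$ is orthogonal to at least $n-1$ of the $x_i$.
\end{lemma}

\noindent{\bf Proof.}
If a minimizer $\xi$ is orthogonal to at most $n-2$ of the $x_i$, choose
$u\ne0$ orthogonal to these vectors and to $\xi$. Then $t\mapsto F(\xi+tu)$ is
affine near $0$, so $0<F(\xi+tu)\le F(\xi)$ for some $t\ne0$. As
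$|\xi+tu|>1$, normalizing $\xi+tu$ gives a unit vector with a smaller value of
$F$, a contradiction.
\qed

\medbreak
\noindent{\bf Proof of Theorem \ref{example}.}
Let $N=2n-1$, and let $x_1,\dots,x_N$ be independent copies of $G$. Almost
surely any $n$ of them are linearly independent. With $B_1^n$ denoting the
unit ball of $\ell_1^n$, we have
$$
\binom N{n-1}=\binom Nn\le2^{N-1}=4^{n-1},
\qquad
|B_1^n|=\frac{2^n}{n!}\le\Big(\frac{2e}n\Big)^n.
$$

\smallskip
{\it The moments.} For each set $I$ of $n-1$ indices, choose a unit vector
$\xi_I$ orthogonal to the $x_i$, $i\in I$, and depending only on them. It is
unique up to sign. Conditionally on these $x_i$, the $n$ numbers
$(x_j,\xi_I)$, $j\notin I$, form a standard Gaussian vector in $\R^n$, whose
$\ell_1$-norm is $F(\xi_I)$. By (\ref{small}),
$$
\P\Big(F(\xi_I)\le\frac n9\Big)=\P\Big(G\in\frac n9B_1^n\Big)
\le\Big(\frac{2e}{9\sqrt{2\pi}}\Big)^n\le4^{-n}.
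$$
By Lemma \ref{vertex}, the minimum of $F$ on the sphere is one of the numbers
$F(\xi_I)$. Summing over $I$, we see that with probability at least $3/4$,
\begin{equation}\label{first}
\int|(x,\xi)|\,d\mu(x)=\frac{F(\xi)}{N}\ge\frac1{18},
\qquad\forall\,\xi\in S^{n-1}.
\end{equation}

\smallskip
{\it The volume.} By Carath\'eodory's theorem applied in a facet, each
boundary point of $T$ is a convex combination of at most $n$ of the points
$\pm x_i$. Hence $T$ is the union of the cross-polytopes
$\conv\{\pm x_j:j\in J\}$, where $J$ ranges over the sets of $n$ indices. Such
a cross-polytope has volume $|B_1^n|\cdot|\det(x_j)_{j\in J}|$. By Hadamard's
inequality and independence,
$\E|\det(x_j)_{j\in J}|\le(\E|G|)^n\le n^{n/2}$. Therefore
$$
\E|T|\le4^{n-1}\Big(\frac{2e}n\Big)^nn^{n/2}
\le\frac14\Big(\frac{22}{\sqrt n}\Big)^n,
$$
and by Markov's inequality, with probability at least $3/4$,
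\begin{equation}\label{volume}
|T|^{1/n}\le\frac{22}{\sqrt n}.
\end{equation}
Thus some choice of the vectors satisfies both (\ref{first}) and
(\ref{volume}). Since $18\cdot22=396$, the theorem follows.
\qed

\medbreak
\noindent{\bf Proof of Theorem \ref{gamma}.}
For the upper bound, let $r\xi$, with $r>0$ and $\xi\in S^{n-1}$, be a boundary
point of $K$ nearest to the origin. Then $K$ contains the centered ball of
radius $r$. A hyperplane supporting $K$ at $r\xi$ also supports this ball, so
by symmetry $|(x,\xi)|\le r$ on $K$. The ball contains a cube of side
$2r/\sqrt n$, whence $r\le\frac12\sqrt n\,|K|^{1/n}$. This gives
$\gamma(p,n)\le\sqrt n/2$.

For the lower bound we smooth the measure $\mu$ of Theorem \ref{example}. Let
$h$ be an even continuous probability density vanishing outside
$\frac1{100}T$. Then $f=\mu*h$ is an even continuous probability density
vanishing outside $K=\frac{101}{100}T$. Since $h$ has mean zero, two
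applications of Jensen's inequality give, for every $\xi\in S^{n-1}$,
$$
M_{K,f,p}(\xi)^{1/p}\ge\iint|(x+y,\xi)|\,h(y)\,dy\,d\mu(x)
\ge\int|(x,\xi)|\,d\mu(x).
$$
The last integral is at least
$\sqrt n\,|T|^{1/n}/396\ge\sqrt n\,|K|^{1/n}/400$.
\qed

\medbreak
\noindent{\bf Proof of Theorem \ref{slicing}.}
Let $s$ be the supremum of the integrals over hyperplanes. We may assume that
$s<\infty$ and $\int_Kf>0$. By Fubini's theorem $f$ is then integrable and
$s>0$, and we normalize so that $d\mu=f\,dx$ is a probability measure on $K$.
For every unit vector $\xi$ we have $\mu\{|(x,\xi)|\le t\}\le2st$, so
$$
\Big(\int|(x,\xi)|^p\,d\mu(x)\Big)^{1/p}\ge\int|(x,\xi)|\,d\mu(x)
\ge\int_0^{1/(2s)}(1-2st)\,dt=\frac1{4s}.
$$
Theorem \ref{moments} now gives $1\le8\sqrt p\,V(K,L_p^n)\,s$, as required.
\qed

\medbreak
\noindent{\bf Proof of Corollary \ref{distance}.}
Theorem \ref{example}, Jensen's inequality and Theorem \ref{moments} give
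$$
\frac{\sqrt n}{396}\,|T|^{1/n}\le2\sqrt p\ V(T,L_p^n),
$$
which implies the lower bound. The upper bound is obtained as in \cite{BKK}.
By John's theorem \cite{John}, every origin-symmetric convex body $K$ admits a
centered ellipsoid $\mathcal E$ with
$\mathcal E\subseteq K\subseteq\sqrt n\,\mathcal E$. Centered ellipsoids
belong to $L_p^n$, because $|Ax|^p=\E|(Ax,G)|^p/\E|g|^p$ for every matrix $A$.
\qed

\end{document}
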